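\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\distr}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hor}{\mathcal{H}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\tcut}{t_{\mathrm{cut}}}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}

\title[Complete Steiner expansions in 3D contact SR geometry]{Complete Steiner expansions at characteristic points in 3D contact sub-Riemannian geometry}
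\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 49J15}

\begin{document}

\begin{abstract}
We characterize the smooth surfaces in 3D contact sub-Riemannian manifolds, with an arbitrary smooth volume, for which the Steiner formula holds to all orders as a series in powers and logarithms. This happens exactly when the characteristic set consists of points of finite order and smooth curves. For every other surface there is no such expansion of any order greater than three.

The result follows from an exact half-tube formula that needs no assumption on the characteristic set. We compute the first singular coefficients and deduce that the volume of the tube detects the largest order of a characteristic point. For compact analytic hypersurfaces we obtain a convergent expansion in every analytic manifold of step two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
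\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be a compact domain with smooth boundary $S$. The points outside $\Omega$ at distance less than $\eps$ from it form the half-tube $S_\eps$. By the formula of Steiner and Weyl, for small $\eps$ its volume is a cubic polynomial, whose coefficients are multiples of the area, the total mean curvature and the total Gaussian curvature of $S$. See \cite{Gray} for the history of the subject.

In the Heisenberg group the corresponding expansion was found by Balogh, Ferrari, Franchi, Vecchi and Wildrick \cite{BFFVW} and by Ritor\'e \cite{Rit}. Barilari and Bossio \cite{BB} treated three-dimensional contact manifolds, and Bossio, Rizzi and Rossi \cite{BRR} general sub-Riemannian manifolds. These formulas hold away from characteristic points, where the surface is tangent to the distribution. Such points are present on every closed surface of nonzero Euler characteristic, and near them the geodesics leaving the surface stop minimizing after arbitrarily short times. Recently Barilari, Bellini and Rossi \cite{BBR} obtained an expansion to all orders in the Heisenberg group, when the characteristic points are non-degenerate and satisfy a stability condition.

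Here we work in an arbitrary three-dimensional contact manifold, and we find the necessary and sufficient condition for an expansion to all orders.

\subsection{Characteristic surfaces in 3D contact manifolds}
Let $(M,\distr,g)$ be a three-dimensional contact sub-Riemannian manifold, with Popp measure $\nu$ and with a smooth positive measure $\mu$. Let $S$ be a smooth embedded surface bounding a closed region $\Omega$, and let $\delta$ be the signed distance from $S$, positive outside $\Omega$. The characteristic set is $\Gamma=\{x\in S: T_xS=\distr_x\}$. For $U\subset S$ the localized half-tube is
\[
U_\eps=\{q\notin\Omega:\ \delta(q)=d_{SR}(q,x)<\eps\text{ for some }x\in U\}.
\]
Off $\Gamma$ we have the normal $N=\nabla_H\delta$, the area form $dA_\mu=\iota_NdV_\mu$ and the mean curvature $\hor_\mu=-\operatorname{div}_\mu N$. The main theorem of \cite{BB} states that, if $U$ is open and relatively compact and $\overline U\cap\Gamma=\emptyset$, then $\mu(U_\eps)$ is smooth in $\eps$ and
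\begin{equation}\label{eq:BB}
\mu(U_\eps)=a_1\eps+a_2\frac{\eps^2}{2}+a_3\frac{\eps^3}{6}+o(\eps^3),
\end{equation}
where
\begin{equation}\label{eq:ak}
a_1=\int_UdA_\mu,\qquad a_2=-\int_U\hor_\mu\,dA_\mu,\qquad a_3=\int_U\big(\hor_\mu^2-N(\hor_\mu)\big)\,dA_\mu .
\end{equation}

From now on $U\subset S$ is open and relatively compact, and we only require that its \emph{boundary} in $S$ does not meet $\Gamma$. Thus $\Gamma_U=\Gamma\cap U$ is compact. If $S$ is compact we may take $U=S$.

Near $\Gamma_U$ the Reeb field $X_0$ is transverse to $S$. We choose the sign of the contact form so that $X_0$ points out of $\Omega$, and we define a function $f$ by $f(e^{zX_0}x)=z$ for $x\in S$. On $S$, near $\Gamma_U$, we set
\[
\rho=\|\nabla_Hf\|,\qquad d\sigma=\iota_{X_0}dV_\mu .
\]
Then $\sigma$ is a smooth positive measure, $\rho$ vanishes exactly on $\Gamma$, and $dA_\mu=\rho\,d\sigma$. Let $X_1,X_2$ be a local orthonormal frame of $\distr$. At a characteristic point, the eigenvalues $\kappa_-\le\kappa_+$ of the matrix $\frac12(X_iX_jf+X_jX_if)$ do not depend on the frame. We write
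\[
T=\kappa_-+\kappa_+,\qquad D=\kappa_-\kappa_++\tfrac14 .
\]

\begin{definition}
The \emph{order} $k(x)\in\{1,2,\dots,\infty\}$ of $x\in\Gamma_U$ is the codimension of the ideal generated by $X_1f$ and $X_2f$ in the ring of germs at $x$ of smooth functions on $S$. The point is \emph{umbilic} if $\kappa_-=\kappa_+$. We say that $U$ is of \emph{finite type} if every point of $\Gamma_U$ either has finite order, or has a neighborhood in which $\Gamma$ is a smooth curve without endpoints.
\end{definition}

Points of finite order were studied in \cite{Ros,BBP}. One has $k(x)=1$ exactly when $D\neq0$, and then $x$ is called non-degenerate. In particular umbilic points are non-degenerate. If $U$ is of finite type, then $\Gamma_U$ is a finite union of points and closed curves. If the structure and the surface are real-analytic, then $U$ is always of finite type (see Section~\ref{ss:normal}).

A function has a \emph{power-logarithmic expansion of order $\beta_0$} if, as $\eps\to0$, it differs by $O(\eps^{\beta_0})$ from a finite linear combination of functions $\eps^\beta(\log\eps)^l$, with $\beta\in\R$ and $l\in\N=\{0,1,\dots\}$. Our main result is the following.

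\begin{theorem}\label{thm:main}
Let $M$, $\mu$, $S$ and $U$ be as above. The following are equivalent:
\begin{itemize}
\item[(i)] $U$ is of finite type;
\item[(ii)] $\mu(U_\eps)$ has a power-logarithmic expansion of every order;
\item[(iii)] $\mu(U_\eps)$ has a power-logarithmic expansion of some order greater than $3$.
\end{itemize}
When they hold, the complete asymptotic expansion has the form
\begin{equation}\label{eq:main}
\begin{split}
\mu(U_\eps)\sim{}& a_1\eps+a_2\frac{\eps^2}{2}+\sum_{n\ge3}\Big(b_n+\ell_n\log\frac1\eps\Big)\eps^n\\
&+\sum_{\substack{x\in\Gamma_U\\ 2\le k(x)<\infty}}\ \sum_{\substack{i\ge1\\ k(x)\nmid i}}c_{x,i}\,\eps^{3+i/k(x)}
+\sum_{\beta\in\mathcal B}\Big(b'_\beta+\ell'_\beta\log\frac1\eps\Big)\eps^\beta .
\end{split}
\end{equation}
Here $a_1,a_2$ are given by \eqref{eq:ak}. The set $\mathcal B\subset\mathbb Q\cap[5,\infty)$ has finitely many elements in each bounded interval, and it is empty if $\Gamma_U$ contains no umbilic point.
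\end{theorem}

\begin{remark}
The expansion of \cite{BBR} is the case in which $M$ is the Heisenberg group, $\mu=\nu$, and all characteristic points are non-degenerate and not umbilic. The second line of \eqref{eq:main} is then absent. That paper also treats the dilation-invariant surfaces with a non-degenerate point, and describes the coefficients as distributions on $S$.
\end{remark}

\begin{remark}
For umbilic points we prove that the set $\mathcal B$ exists, but we do not identify it. All the other exponents in \eqref{eq:main} are explicit.
\end{remark}

Theorem~\ref{thm:main} rests on a formula that holds for every surface. Let $H$ be the sub-Riemannian Hamiltonian and let $\pi:T^*M\to M$ be the projection. For $x\in S$ near $\Gamma_U$ and $0\le\theta\le2\pi$, define
\[
E(x,\theta)=\pi\circ e^{\theta\vec H}(d_xf),\qquad E^*dV_\mu=\Jac(x,\theta)\,d\theta\wedge d\sigma .
\]
Both $E$ and $\Jac$ are smooth, also at characteristic points. For $x\notin\Gamma$, let $\tcut(x)$ be the length up to which the outward normal geodesic from $x$ realizes the distance from $S$.

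\begin{theorem}\label{thm:exact}
With no assumption on $\Gamma_U$, there are a neighborhood $W\subset U$ of $\Gamma_U$ and a Lipschitz function $\Theta:W\to(0,2\pi)$ such that
\[
\tcut=\rho\,\Theta\quad\text{on }W\setminus\Gamma,\qquad\Theta=\pi+2\arctan(2\kappa_-)\quad\text{on }\Gamma_U .
\]
The function $\Theta$ is smooth near every non-umbilic characteristic point, in particular near every degenerate one. For all small $\eps$,
\begin{equation}\label{eq:exact}
\mu(U_\eps)=\mu\big((U\setminus W)_\eps\big)+\int_{W\setminus\Gamma}\int_0^{\min\{\Theta,\,\eps/\rho\}}\Jac(x,\theta)\,d\theta\,d\sigma(x),
\end{equation}
and the first term on the right is smooth up to $\eps=0$.
\end{theorem}

\begin{remark}
At non-degenerate points in the Heisenberg group, the value of $\Theta$ agrees with the cut time of the dilation-invariant surfaces computed in \cite{BBR}. At the non-umbilic ones, smoothness of $\tcut$ in polar coordinates is proved there through the stability of Legendrian singularities. Our proof is different: we show that $1/\Theta$ is the top eigenvalue of a nonlinear problem on the space of controls. For Lipschitz estimates on the Riemannian and Finsler cut time see \cite{IT,LN}.
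\end{remark}

The first singular coefficients of \eqref{eq:main} can be computed from $f$ alone. At a point $x$ of finite order $k$, let
\[
m_x=\lim_{r\to0}r^{-1-1/k}\,\sigma\big(O\cap\{\rho<r\}\big)\in(0,\infty),
\]
where $O$ is a small neighborhood of $x$. For $k=1$ we have $m_x=\frac{\pi}{|D|}\frac{d\mu}{d\nu}(x)$. We denote Hadamard's finite part by $\fp$

\begin{proposition}\label{prop:coeff}
Let $U$ be of finite type, and let $\Gamma_1$ be the union of the curves in $\Gamma_U$.
\begin{itemize}
\item[(a)] With $dl$ the sub-Riemannian arc length,
\[
\ell_3=\frac13\int_{\Gamma_1}\frac{d\mu}{d\nu}\,\frac{dl}{\sqrt{1+T^2}} .
\]
If $\Gamma_1=\emptyset$, then the integral $a_3$ converges absolutely and $b_3=a_3/6$.
\item[(b)] At a point $x$ of order $2\le k<\infty$,
\[
c_{x,1}=-\frac{m_x}{3+1/k}\,\Phi_k(T(x)),\qquad
\Phi_k(T)=\fp\int_0^\pi\frac{(\cos\theta+T\sin\theta)_+}{\theta^{3+1/k}}\,d\theta .
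\]
\item[(c)] If all points of $\Gamma_U$ are non-degenerate, then $\ell_4=\frac1{24}\sum_{x\in\Gamma_U}m_xT(x)$.
\end{itemize}
\end{proposition}

In the Heisenberg group, item (c) gives the coefficient found in \cite{BBR}. Let now $U^-_\eps$ be the half-tube on the inner side of $S$, and let $\mathcal T(\eps)=\mu(U_\eps)+\mu(U_\eps^-)$ be the volume of the full tube. In $\mathcal T$ the leading fractional term never cancels.

\begin{corollary}\label{cor:tube}
Let $k\ge1$ be an integer. Then $\mathcal T(\eps)$ differs from a cubic polynomial by $O(\eps^{3+1/k})$ if and only if every point of $\Gamma_U$ has order at most $k$. If the largest order is $k\ge2$, then for some $C>0$
\[
\mathcal T(\eps)=2a_1\eps+a_3\frac{\eps^3}{3}-C\eps^{3+1/k}+o(\eps^{3+1/k}).
\]
\end{corollary}

Finally, for analytic data the series converges. This part of the argument works in any dimension.

\begin{theorem}\label{thm:analytic}
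Let $(M,\distr,g)$ be a real-analytic sub-Riemannian manifold of any dimension with $\distr+[\distr,\distr]=TM$, and let $\mu$ be an analytic positive measure. Let $S=\partial\Omega$ be a compact analytic hypersurface. Then there are an integer $p\ge1$ and finitely many functions $Z_l$, analytic near $0$, such that for all small $\eps>0$
\[
\mu(S_\eps)=\sum_lZ_l(\eps^{1/p})(\log\eps)^l .
\]
In particular, for analytic data and $U=S$, the series \eqref{eq:main} converges to $\mu(S_\eps)$ once like terms are collected.
\end{theorem}

\subsection{Structure of the paper}
Section~\ref{s:prelim} collects facts on geodesics, characteristic points and parametric integrals. Section~\ref{s:cut} determines the cut time, and Section~\ref{s:exact} completes the proof of Theorem~\ref{thm:exact}. The two directions of Theorem~\ref{thm:main} are proved in Sections~\ref{s:expansion} and~\ref{s:infinite}. The coefficients are computed in Section~\ref{s:coeff}, and Theorem~\ref{thm:analytic} is proved in Section~\ref{s:analytic}. Section~\ref{s:examples} gives examples in the Heisenberg group.

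\section{Preliminaries}\label{s:prelim}

Our general reference is \cite{ABB}. All the curves we consider are short and stay in a compact neighborhood of $\overline U$, so completeness of $M$ is not needed. Frames are oriented so that $[X_2,X_1]=X_0$ modulo $\distr$.

\subsection{Geodesics leaving the surface}\label{ss:geod}
A contact structure has no nonconstant abnormal extremals. By the maximum principle, a curve realizing the distance from $S$ is therefore the projection of an integral curve of $\vec H$, where $2H(\lambda)=\langle\lambda,X_1\rangle^2+\langle\lambda,X_2\rangle^2$, and its initial covector annihilates $TS$. At a characteristic point such a covector produces a constant curve. Hence every unit speed minimizer from $S$ to a point outside $\Omega$ is the outward normal geodesic $t\mapsto G(t,x)$ issued from some $x\in S\setminus\Gamma$. Near $\Gamma_U$ we have
\begin{equation}\label{eq:GE}
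G(t,x)=E\big(x,t/\rho(x)\big).
\end{equation}

The cut time is $\tcut(x)=\sup\{t:\delta(G(t,x))=t\}$. It is bounded below by a positive constant on compact subsets of $S\setminus\Gamma$, see \cite[Section~3]{BB} or \cite{BRR}. Since $G$ is smooth there, the part of the half-tube based on such a set has a volume that is smooth up to $\eps=0$. The same holds if the base points carry a bounded measurable weight.

If $0<t<\tcut(x)$, then $G(t,x)$ is reached by only one minimizer from $S$. Indeed, a second one, followed by $G(\cdot,x)$ beyond time $t$, would again be a minimizer, hence of the form $G(\cdot,x')$. It would share an arc with $G(\cdot,x)$. A nonconstant arc has only one normal lift, because the difference of two lifts is abnormal. So $x'=x$.

\subsection{Coordinates at a characteristic point}\label{ss:normal}
Let $h=(X_1f,X_2f)$, so that $\rho=|h|$ on $S$. At $x_0\in\Gamma_U$, the differential of $h|_S$ in the basis $X_1,X_2$ is the matrix $B$ with entries $B_{ij}=X_jX_if(x_0)$. Since $B_{12}-B_{21}=X_0f=1$,
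\[
B=A+\tfrac12J,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
where $A$ is symmetric with eigenvalues $\kappa_\pm$. Thus $\tr B=T$ and $\det B=D$.

If $D\neq0$, then $h$ is a system of coordinates on $S$ near $x_0$. If $D=0$, then $B$ has rank one, and after a constant rotation of the frame
\begin{equation}\label{eq:Bdeg}
B=\begin{pmatrix}T&1\\0&0\end{pmatrix}.
\end{equation}
We complete $y=h_1$ to coordinates $(y,s)$ centered at $x_0$. By Taylor's formula in $y$,
\begin{equation}\label{eq:normal}
h=\big(y,\ \chi(s)+b(y,s)\,y\big),\qquad\chi(0)=\chi'(0)=b(0,0)=0,
\end{equation}
with $\chi$ and $b$ smooth. In this chart $\Gamma=\{y=0,\ \chi(s)=0\}$, so $\Gamma$ has measure zero. The order of a point $(0,s_0)\in\Gamma$ is the order of vanishing of $\chi$ at $s_0$. The set $\Gamma$ is a curve near that point exactly when $\chi$ vanishes near $s_0$. For analytic data $\chi$ is analytic, so $U$ is of finite type.

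\subsection{Integrals depending on a parameter}
Let $Y$ be smooth and let $\beta$ be a non-integer. The finite part $\fp\int_0^a\tau^{-\beta-1}Y(\tau)\,d\tau$ is the constant term in the expansion of the integral over $(t,a)$ as $t\to0$. All the other terms are non-integer powers of $t$. Hence one may rescale the variable, and integrate by parts with no boundary term at $0$.

The next lemma is an elementary case of the singular asymptotics of Br\"uning and Seeley \cite{BS}. Integrals of this kind with $k=1$ are used in \cite{BBR}. A proof is given in Appendix~\ref{a:two}.

\begin{lemma}\label{lem:two}
Let $k\ge1$ and $n\ge0$ be integers, and let $Y\in C^\infty([0,1]^2)$. Put $\beta_i=(n+1+i)/k$, $Y_i(\tau)=\partial_r^iY(0,\tau)/i!$ and $Y_{ij}=Y_i^{(j)}(0)/j!$ for $i,j\ge0$. There are constants $p_j$ such that, as $t\to0$,
\begin{multline*}
\int_{t^{1/k}}^1r^nY\Big(r,\frac t{r^k}\Big)dr\sim\sum_{j\ge0}p_jt^j
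+\frac1k\sum_{\beta_i\in\N}Y_{i\beta_i}\,t^{\beta_i}\log\frac1t\\
+\frac1k\sum_{\beta_i\notin\N}t^{\beta_i}\fp\int_0^1\tau^{-\beta_i-1}Y_i(\tau)\,d\tau .
\end{multline*}
\end{lemma}

We also use the integration theorem for subanalytic functions \cite{LR,CLR}, see also \cite{Par}. It states that the integral of a bounded globally subanalytic function over the fibres of a bounded subanalytic family is a polynomial in subanalytic functions of the parameters and in their logarithms. The degree in the logarithms is at most the dimension of the fibres. Subanalytic functions of one variable have convergent Puiseux expansions, so this gives the following.

\begin{theorem}[Lion--Rolin, Comte--Lion--Rolin]\label{thm:LR}
Let $\mathcal Y\subset\R\times\R^d$ be a bounded subanalytic set, and let $\psi$ be a bounded globally subanalytic function on $\mathcal Y$. Then, for small $t>0$,
\[
\int_{\{y:\,(t,y)\in\mathcal Y\}}\psi(t,y)\,dy=\sum_{l=0}^dZ_l(t^{1/p})(\log t)^l,
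\]
where $p\geq1$ is an integer and the $Z_l$ are analytic near $0$.
\end{theorem}

\section{The cut time near the characteristic set}\label{s:cut}

\subsection{A criterion for minimality}
Fix $x_0\in S$, an orthonormal frame near $x_0$, and a defining function $f$ with $\Omega=\{f\le0\}$ and $df\ne0$ near $x_0$. For a point $q$ and a control $u\in L^2([0,1],\R^2)$, let $\gamma$ solve $\dot\gamma=\sum_iu_iX_i(\gamma)$ with $\gamma(0)=q$, and set
\[
F_q(u)=f(\gamma(1)).
\]
This is a smooth function of $(q,u)$ near $(x_0,0)$. We work in a product neighborhood on which its derivatives of order at most five are bounded. Its gradient in $u$ is
\begin{equation}\label{eq:grad}
\nabla F_q(u)(t)=\big(\langle p(t),X_i(\gamma(t))\rangle\big)_i,
\end{equation}
where $p$ solves the adjoint equation of the control $u$ with $p(1)=d_{\gamma(1)}f$, see \cite[Chapter~8]{ABB}. For a control $v$ with $\|v\|=1$ define
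\begin{equation}\label{eq:Psi}
\Psi(q,u,v)=-2\int_0^1(1-s)\,d^2F_q\big(u-2s\langle u,v\rangle v\big)[v,v]\,ds .
\end{equation}

The next lemma is a nonlinear version of the classical test for a global minimum of a quadratic function on a sphere, see \cite{Sor}. It uses neither the dimension of $M$ nor the contact condition.

\begin{lemma}\label{lem:reflection}
Let $(q,u)$ be close to $(x_0,0)$, with $u\neq0$ and $F_q(u)=0$. Then $d_{SR}(q,\Omega)=\|u\|$ if and only if $\nabla F_q(u)=-\xi u$ for some number $\xi\ge\sup_{\|v\|=1}\Psi(q,u,v)$.
\end{lemma}

\begin{proof}
Put $t=\|u\|$, so that $d_{SR}(q,\Omega)\le t$. We claim that equality holds exactly when $F_q\ge0$ on the sphere of radius $t$. If equality holds, then $F_q>0$ on the open ball of radius $t$, and we pass to the limit. Conversely, suppose that $F_q\ge0$ on the sphere. A nonzero control of smaller norm has the same end-point as a control of norm $t$, obtained by running along the curve faster and then stopping. So $f\ge0$ on the open metric ball of center $q$ and radius $t$. Since $f$ is an open map, $f>0$ on that ball. This proves the claim.

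If $F_q\ge0$ on the sphere, then $u$ is a minimum point, so $\nabla F_q(u)=-\xi u$ for some $\xi$. Assume this identity. The sphere consists of the reflections $u-2\langle u,v\rangle v$ with $\|v\|=1$, and Taylor's formula gives
\[
F_q\big(u-2\langle u,v\rangle v\big)=2\langle u,v\rangle^2\big(\xi-\Psi(q,u,v)\big).
\]
The unit vectors that are not orthogonal to $u$ are dense in the unit sphere, and the lemma follows.
\end{proof}

\subsection{The linear problem}
Let now $x_0\in\Gamma_U$, let $f$ be as in the introduction, and put
\[
\theta_*=\pi+2\arctan(2\kappa_-),\qquad R(\theta)=\int_0^\theta e^{sJ}ds=\sin\theta\,I+(1-\cos\theta)J .
\]
Since $\tr(JB)=-1$ and $\det R=2(1-\cos\theta)$, we have
\begin{equation}\label{eq:Delta}
\Delta(\theta):=\det(I+R(\theta)B)=\cos\theta+T\sin\theta+2D(1-\cos\theta).
\end{equation}

\begin{lemma}\label{lem:spectrum}
We have $\Psi(x_0,0,v)=\langle Kv,v\rangle$ for a compact self-adjoint operator $K$ whose largest eigenvalue is $1/\theta_*$. This eigenvalue is double if $x_0$ is umbilic, and simple otherwise. Moreover $\theta_*$ is the first positive zero of $\Delta$.
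\end{lemma}

\begin{proof}
Write $\bar u(t)=\int_0^tu$. Since $h(\gamma(t))=B\bar u(t)+O(\|u\|^2)$,
\begin{equation}\label{eq:Hess}
F_{x_0}(u)=\int_0^1\langle h(\gamma),u\rangle\,dt=\int_0^1\langle B\bar u,u\rangle\,dt+O(\|u\|^3).
\end{equation}
As $\Psi(x_0,0,v)=-d^2F_{x_0}(0)[v,v]$, we obtain $(Ku)(t)=-J\bar u(t)-B^\top\bar u(1)$, which is a compact operator. For $\theta>0$, the equation $u=\theta Ku$ is equivalent to
\[
\dot u=-\theta Ju,\qquad u(1)=-\theta B\bar u(1).
\]
The first equation gives $\theta\bar u(1)=R(\theta)u(1)$. So the eigenspace of $1/\theta$ is isomorphic to $\ker(I+BR(\theta))$. For $0<\theta<2\pi$ we have $R^{-1}=\frac12\cot\frac\theta2\,I-\frac12J$, and therefore
\[
I+BR=\big(A+\tfrac12\cot\tfrac\theta2\,I\big)R .
\]
This matrix has determinant $\Delta(\theta)$. It first becomes singular when $\cot\frac\theta2=-2\kappa_-$, that is, at $\theta=\theta_*$. The dimension of its kernel is then the multiplicity of $\kappa_-$.
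\end{proof}

\subsection{Regularity of the cut time}

\begin{proposition}\label{prop:cut}
Near $x_0$ in $S$ there is a Lipschitz function $\Theta$ with $\Theta(x_0)=\theta_*$ and $\tcut=\rho\Theta$ off $\Gamma$. If $x_0$ is not umbilic, then $\Theta$ is smooth. If $x_0$ is umbilic, then in any smooth coordinates centered at $x_0$, and for every $n$, there is a Lipschitz semialgebraic function $\Theta_n$ with $\Theta(x)=\Theta_n(x)+O(|x|^n)$.
\end{proposition}

\begin{proof}
We use coordinates on $S$ centered at $x_0$.

\emph{Step 1.} Let $\lambda(s)=e^{s\vec H}(d_xf)$ and $0\le\theta\le2\pi$. The reversed geodesic $t\mapsto E(x,(1-t)\theta)$ starts at $q=E(x,\theta)$ and has the control
\[
u_{x,\theta}(t)=-\theta\big(\langle\lambda((1-t)\theta),X_i\rangle\big)_i,\qquad\|u_{x,\theta}\|=\theta\rho(x).
\]
In \eqref{eq:grad} we have $p(t)=\lambda((1-t)\theta)$, so $\theta\,\nabla F_q(u_{x,\theta})=-u_{x,\theta}$. Write $\Psi_{x,\theta}(v)=\Psi(E(x,\theta),u_{x,\theta},v)$. By Lemma~\ref{lem:reflection}, for $x\notin\Gamma$ close to $x_0$ and $0<\theta\le2\pi$,
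\begin{equation}\label{eq:criterion}
\theta\rho(x)\le\tcut(x)\quad\Longleftrightarrow\quad\sup_{\|v\|=1}\Psi_{x,\theta}(v)\le\frac1\theta .
\end{equation}
The map $(x,\theta)\mapsto(E(x,\theta),u_{x,\theta})$ is smooth, and at $x=x_0$ it equals $(x_0,0)$ for every $\theta$. Hence, uniformly in $\theta$ and on the unit sphere,
\begin{equation}\label{eq:close}
\partial_\theta\Psi_{x,\theta}=O(|x|),\qquad\big\|\Psi_{x,\theta}-\langle K\cdot,\cdot\rangle\big\|_{C^2}=O(|x|).
\end{equation}

\emph{Step 2.} Let $L_0$ be the eigenspace of $K$ for $1/\theta_*$, and let $\Sigma$ be its unit sphere. It is a pair of points, or a circle in the umbilic case. Every unit control can be written as
\[
v(e,w)=\sqrt{1-\|w\|^2}\,e+w,\qquad e\in\Sigma,\quad w\in L_0^\perp,\quad\|w\|\le1 .
\]
For such a control,
\[
\langle Kv,v\rangle=\theta_*^{-1}-\big\langle(\theta_*^{-1}-K)w,w\big\rangle .
\]
Since $K$ is compact, $\theta_*^{-1}-K$ is uniformly positive on $L_0^\perp$. By \eqref{eq:close}, for small $|x|$ the supremum in \eqref{eq:criterion} may be restricted to $\|w\|\le\frac12$. On this ball the function $w\mapsto\Psi_{x,\theta}(v(e,w))$ is uniformly concave. It has a unique maximum point, which is interior, and which depends smoothly on $(x,\theta,e)$ by the implicit function theorem.

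The maximum value $\Lambda(x,\theta,e)$ is thus smooth. It satisfies $\Lambda=\theta_*^{-1}+O(|x|)$ and $\partial_\theta\Lambda=O(|x|)$. So $\Lambda-1/\theta$ has positive derivative in $\theta\in(0,2\pi]$, and it has a unique zero $\vartheta(x,e)$. The function $\vartheta$ is smooth and $\vartheta(x_0,e)=\theta_*$. By \eqref{eq:criterion}, we have $\tcut=\rho\Theta$ with
\begin{equation}\label{eq:Theta}
\Theta(x)=\min_{e\in\Sigma}\vartheta(x,e).
\end{equation}
This function is Lipschitz. Since $\Psi$ is even in $v$, the function $\vartheta$ is even in $e$. If $\Sigma=\{\pm e\}$, it follows that $\Theta=\vartheta(\cdot,e)$ is smooth.

\emph{Step 3.} Let $\Sigma$ be a circle, and put $\Xi=\Psi_{x,\theta}(v(e,w))-1/\theta$. The maximum point $w$ and the value $\theta=\vartheta(x,e)$ solve the system $\partial_w\Xi=0$, $\Xi=0$. At $(x,\theta,w)=(x_0,\theta_*,0)$, the linearization of this system in $(w,\theta)$ is block diagonal, with blocks $2(K-\theta_*^{-1})|_{L_0^\perp}$ and $\theta_*^{-2}$. It is invertible and independent of $e$.

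At the same point, every partial derivative of $\Xi$ in $(x,\theta,w)$ is a polynomial in $e$. Indeed $u_{x_0,\theta}=0$, so all the derivatives of $F$ that arise from \eqref{eq:Psi} are evaluated at the fixed point $(x_0,0)$. By implicit differentiation, the Taylor polynomial $\vartheta_n(x,e)$ of degree $n$ of $\vartheta(\cdot,e)$ at $x_0$ is a polynomial in $(x,e)$. The function $\Theta_n=\min_{e\in\Sigma}\vartheta_n(\cdot,e)$ has the required properties.
\end{proof}

\section{An exact half-tube formula. Proof of Theorem~\ref{thm:exact}}\label{s:exact}

We first show that the Jacobian is a quadratic form in $h$ with smooth coefficients.

\begin{lemma}\label{lem:jac}
Near $x_0\in\Gamma_U$ there is a smooth $2\times2$ matrix function $Q(x,\theta)$ such that
\[
\Jac(x,\theta)=\langle Q(x,\theta)h(x),h(x)\rangle,\qquad Q(x,0)=I,
\]
and $\tr Q(x_0,\theta)=2\Delta-\theta\Delta'$. If $B$ has the form \eqref{eq:Bdeg}, then for $v\in\R^2$
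\begin{equation}\label{eq:Qdeg}
\langle Q(x_0,\theta)v,v\rangle=\Delta\,|v|^2-\theta\Delta'\,v_1^2-\theta\Delta\,v_1v_2 .
\end{equation}
\end{lemma}

\begin{proof}
Take coordinates $x=(x_1,x_2)$ on $S$ with $\partial_{x_i}=X_i$ at $x_0$. Extend them as constants along the Reeb orbits, and complete them with $z=f$. Then $dV_\mu=a(x,z)\,dx_1\wedge dx_2\wedge dz$ and $d\sigma=a(x,0)\,dx_1\wedge dx_2$, with $a>0$. Let $E'$ be the $x$-component of $E$, and let $\lambda=e^{\theta\vec H}(d_xf)$.

By Hamilton's equations, the vector $\mathsf h=(\langle\lambda,X_i\rangle)_i$ satisfies $\partial_\theta\mathsf h=\langle\lambda,[X_2,X_1]\rangle J\mathsf h$. So $\mathsf h=e^{\phi J}h(x)$, where $\phi(x,\theta)$ is smooth and $\phi(x_0,\theta)=\theta$. Integrating $\partial_\theta E=\sum_i\mathsf h_iX_i$ we get
\[
E'(x,\theta)=x+\widetilde R(x,\theta)h(x),\qquad\widetilde R\text{ smooth},\quad\widetilde R(x_0,\theta)=R(\theta).
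\]

The tautological form of $T^*M$ has the value $2H$ on $\vec H$, and its Lie derivative along $\vec H$ is $dH$. It vanishes on the section $x\mapsto d_xf$ over $S$. This gives the Gauss lemma
\[
\langle\lambda,dE\rangle=|h|^2d\theta+\theta\langle h,dh\rangle .
\]
The component $\lambda_z=\langle\lambda,\partial_z\rangle$ equals $1$ for $x=x_0$, and $dx_1\wedge dx_2\wedge\lambda=\lambda_z\,dx_1\wedge dx_2\wedge dz$. Therefore
\[
\Jac=\frac{a\circ E}{a(x,0)\lambda_z}\det\begin{pmatrix}\partial_xE'&\partial_\theta\widetilde R\,h\\ \theta\,h^\top\partial_xh&|h|^2\end{pmatrix}=\langle Qh,h\rangle,
\]
where, with $\adj$ denoting the adjugate matrix,
\[
Q=\frac{a\circ E}{a(x,0)\lambda_z}\Big(\det(\partial_xE')\,I-\theta\,\partial_xh\,\adj(\partial_xE')\,\partial_\theta\widetilde R\Big).
\]
At $x_0$ we have $\partial_xE'=I+RB$. Moreover $B\adj(I+RB)=B+DR^\top$ and $R^\top e^{\theta J}=R$. Hence
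\[
Q(x_0,\theta)=\Delta\,I-\theta\big(Be^{\theta J}+DR\big).
\]
The matrix in parentheses has trace $T\cos\theta-\sin\theta+2D\sin\theta=\Delta'$. In the case \eqref{eq:Bdeg} its rows are $(\Delta',\Delta)$ and $(0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The functions given by Proposition~\ref{prop:cut} equal $\tcut/\rho$ on a dense set. So they define a single function $\Theta$ near $\Gamma_U$, with the stated properties. We choose $W$ relatively compact in the domain of $\Theta$ and in the union of the neighborhoods of Lemma~\ref{lem:jac}.

By Section~\ref{ss:geod}, $U_\eps$ is the image under $G$ of the set of pairs $(t,x)$ with $x\in U\setminus\Gamma$, $0<t<\eps$ and $t\le\tcut(x)$. For small $\eps$, equality in the last condition occurs only for $x\in W$, on the graph of a continuous function. This graph and its image have measure zero, and $G$ is injective off the graph. The change of variables formula and \eqref{eq:GE} give \eqref{eq:exact} with $|\Jac|$ in place of $\Jac$. The first term is smooth because $\overline U\setminus W$ is compact and does not meet $\Gamma$.

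Finally, let $O\subset W\setminus\Gamma$ be a small disc. The map $E$ is continuous and injective on the connected open set $\{x\in O,\ 0<\theta<\Theta(x)\}$. It therefore preserves orientation everywhere or reverses it everywhere. Since $\Jac(x,0)=\rho^2>0$, we have $\Jac\ge0$ on this set.
\end{proof}

We shall localize \eqref{eq:exact} by a partition of unity. For $\varphi\in C_c^\infty(W)$ put
\[
V_\varphi(\eps)=\int_W\varphi\int_0^{\min\{\Theta,\,\eps/\rho\}}\Jac\,d\theta\,d\sigma .
\]
If $\varphi=1$ near $\Gamma_U$, then $\mu(U_\eps)-V_\varphi(\eps)$ is smooth up to $\eps=0$. By Fubini's theorem,
\begin{equation}\label{eq:P}
V_\varphi(\eps)=\int_0^\eps P_\varphi(t)\,dt,\qquad P_\varphi(t)=\int_{\{\rho\Theta>t\}}\frac\varphi\rho\,\Jac\Big(x,\frac t\rho\Big)\,d\sigma .
\end{equation}

It is also useful to separate the first two terms. By Lemma~\ref{lem:jac},
\[
\Jac=\rho^2\big(1+j_1\theta+3j_2\theta^2+O(\theta^3)\big)
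\]
uniformly on $W\setminus\Gamma$, with $j_1$ and $j_2$ bounded. Comparison with \eqref{eq:BB} on small non-characteristic sets shows that $j_1=-\rho\hor_\mu$ and $6j_2=\rho^2(\hor_\mu^2-N(\hor_\mu))$. For $\theta>0$ define
\[
\mathcal K(x,\theta)=\frac1{\theta^3}\bigg(\frac1{\rho^2}\int_0^{\min\{\Theta,\theta\}}\Jac(x,s)\,ds-\theta-j_1\frac{\theta^2}2\bigg).
\]
Since $\Theta$ is bounded away from zero, we have, uniformly in $x$ and $\theta$,
\begin{equation}\label{eq:K}
\mathcal K(x,\theta)=j_2(x)\mathbf 1_{\{\theta<1\}}+O\big(\min\{\theta,1/\theta\}\big).
\end{equation}
With this notation,
\begin{equation}\label{eq:split}
V_\varphi(\eps)=\eps\int_W\varphi\,dA_\mu-\frac{\eps^2}2\int_W\varphi\,\hor_\mu\,dA_\mu+\eps^3\int_W\mathcal K\Big(x,\frac\eps\rho\Big)\frac\varphi\rho\,d\sigma .
\end{equation}
Both $\mathcal K$ and $\theta\mathcal K$ are bounded. By dominated convergence the last term is $o(\eps^2)$, so the first two terms of $\mu(U_\eps)$ are always $a_1\eps+a_2\eps^2/2$. In the same way, if $1/\rho$ is integrable on $W$, then $a_3$ converges absolutely and \eqref{eq:BB} holds.

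\section{The complete expansion. Proof of Theorem~\ref{thm:main}, first part}\label{s:expansion}

We expand $P_\varphi$ when $\varphi$ is supported sufficiently close to a point $x_0\in\Gamma_U$. There are three cases.

\subsection{Non-umbilic points of finite order}\label{ss:finite}
Let $x_0$ be non-umbilic and of order $k<\infty$. If $k\ge2$, we change the variable $s$ in \eqref{eq:normal} so that $\chi(s)=\pm s^k$. If $k=1$, we take $(y,s)=h$ and $b=0$. Introduce the weighted polar coordinates
\[
y=r^k\cos\phi,\qquad s=r\sin\phi,\qquad dy\,ds=r^k(k\cos^2\phi+\sin^2\phi)\,dr\,d\phi .
\]
Then $h=r^k(\cos\phi,\ \pm\sin^k\phi+b\cos\phi)$, and the vector in parentheses never vanishes. So $\rho/r^k$ and $h/\rho$ are smooth functions of $(r,\phi)$ up to $r=0$, and $\rho/r^k>0$. In particular the limit $m_{x_0}$ exists and is positive, and $1/\rho$ is integrable near $x_0$.

Since $\Theta$ is smooth, $(\rho\Theta)^{1/k}$ is $r$ times a smooth positive function. We take it as the new radial variable, and call it $r$ again. The domain of integration in \eqref{eq:P} becomes $\{r>t^{1/k}\}$, and
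\[
\frac1\rho\,\Jac\Big(x,\frac t\rho\Big)=\frac{r^k}\Theta\Big\langle Q\Big(x,\Theta\frac t{r^k}\Big)\frac h\rho,\frac h\rho\Big\rangle .
\]
The density of $\sigma$ is still $r^k$ times a smooth function. Integrating in $\phi$ we find
\begin{equation}\label{eq:Pfinite}
P_\varphi(t)=\int_{t^{1/k}}^1r^{2k}\,Y\Big(r,\frac t{r^k}\Big)dr,\qquad Y\in C^\infty([0,1]^2).
\end{equation}
By Lemma~\ref{lem:two}, $P_\varphi$ has a complete expansion in the functions $t^n$ with $n\ge0$, $t^n\log(1/t)$ with $n\ge3$, and $t^{2+i/k}$ with $i\ge1$.

\subsection{Characteristic curves}\label{ss:curves}
Let $x_0$ be any degenerate point, with coordinates \eqref{eq:normal}. Let $P^0_\varphi$ be the part of the integral $P_\varphi$ in which $s$ belongs to the closed set $\{\chi=0\}$. If $\Gamma$ is a curve near $x_0$, then $P^0_\varphi=P_\varphi$. The general case is needed in Section~\ref{s:infinite}.

Where $\chi(s)=0$ we have $h=y(1,b)$. On each of the two sides $\pm y\geq0$ we use $r=|y|\sqrt{1+b^2}\,\Theta$ as a variable in place of $y$. As above, we obtain
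\[
P^0_\varphi(t)=\int_{\{\chi=0\}}\int_t^1r\,\widetilde Y\Big(r,\frac tr,s\Big)dr\,ds,
\]
where $\widetilde Y$ is smooth in all its variables and has compact support in $s$. Its integral over $s\in\{\chi=0\}$ is smooth in the first two variables. By Lemma~\ref{lem:two}, $P^0_\varphi$ has a complete expansion in the functions $t^n$ with $n\ge0$ and $t^n\log(1/t)$ with $n\ge2$.

\subsection{Umbilic points}\label{ss:umbilic}
Let $x_0$ be umbilic, and let $\varphi=1$ near $x_0$. We use the coordinates $x=h$, so that $\rho=|x|$. Define $P^*_\varphi$ by \eqref{eq:P} with the constant $\theta_*$ in place of $\Theta$. The argument of Section~\ref{ss:finite}, with $k=1$, applies to $P^*_\varphi$. It remains to study the difference.

\begin{lemma}\label{lem:umbilic}
The difference $P_\varphi-P^*_\varphi$ is $O(t^4)$. It has a complete expansion in the functions $t^\beta$ and $t^\beta\log t$, where the exponents $\beta\ge4$ are rational and finitely many of them lie in each bounded interval.
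\end{lemma}

\begin{proof}
Write $x=t\zeta e$, with $\zeta>0$ and $e\in\mathbb S^1$. The condition $\rho\Theta>t$ reads $\zeta\,\Theta(t\zeta e)>1$. It holds for $\zeta\ge\zeta_0=2/\inf\Theta$. Since $\Theta$ is Lipschitz, for small $t$ the left-hand side increases on $[0,\zeta_0]$ with slope at least $\frac12\inf\Theta$. So the condition is equivalent to $\zeta>\zeta(t,e)$, where $\zeta(t,e)=\theta_*^{-1}+O(t)$. Let $\widetilde\Jac$ be the product of $\Jac$ and the density of $\sigma$. Then
\begin{equation}\label{eq:diff}
P_\varphi(t)-P^*_\varphi(t)=t\int_{\mathbb S^1}\int_{\zeta(t,e)}^{1/\theta_*}\widetilde\Jac\big(t\zeta e,1/\zeta\big)\,d\zeta\,de .
\end{equation}
This is $O(t^4)$, because $\widetilde\Jac=O(|x|^2)$.

Fix $n\geq1$. Define $\zeta_n(t,e)$ in the same way from the function $\Theta_n$ of Proposition~\ref{prop:cut}. It is semialgebraic, and the bound on the slope gives $\zeta_n(t,e)=\zeta(t,e)+O(t^n)$. In \eqref{eq:diff} replace $\zeta(t,e)$ by $\zeta_n(t,e)$. Replace also the function $(x,\zeta)\mapsto\widetilde\Jac(x,1/\zeta)$ by its Taylor polynomial of degree $n$ at $(0,\theta_*^{-1})$. The total error is $O(t^n)$.

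The inner integral is now a polynomial in $t$, $e$ and $\zeta_n(t,e)$, hence a bounded semialgebraic function of $(t,e)$. Parametrize the circle by the angle and apply Theorem~\ref{thm:LR} with $d=1$. We find that \eqref{eq:diff} equals a finite combination of functions $t^\beta$ and $t^\beta\log t$, with $\beta\in\mathbb Q$, up to $O(t^{n-1})$. The coefficients of such an expansion are unique, so the expansions for different $n$ are truncations of one series.
\end{proof}

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(ii)} and of \eqref{eq:main}]
Let $U$ be of finite type. Choose finitely many functions $\varphi_i$ with small supports such that $\sum_i\varphi_i=1$ near $\Gamma_U$. We arrange that each isolated point of $\Gamma_U$ lies in only one support. Each $P_{\varphi_i}$ falls under one of the three cases above. Integrating the expansions from $0$ to $\eps$, and adding the smooth function $\mu(U_\eps)-\sum_iV_{\varphi_i}(\eps)$, we obtain \eqref{eq:main}. Its first two coefficients were identified after \eqref{eq:split}.
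\end{proof}

\section{Surfaces of infinite type. Proof of Theorem~\ref{thm:main}, second part}\label{s:infinite}

Clearly (ii) implies (iii). The remaining implication is contained in the next statement, which also covers the full tube.

\begin{proposition}\label{prop:converse}
If $\mu(U_\eps)$ or $\mathcal T(\eps)$ has a power-logarithmic expansion of some order greater than $3$, then $U$ is of finite type.
\end{proposition}

The idea is to compare the remainder in \eqref{eq:split} at two scales $\eps$ and $\eps/L$. For large $L$ this bounds the measure of $\{0<|\chi|\le\eps\}$ by a power of $\eps$, which is impossible if $U$ is not of finite type.

\begin{proof}
We first consider $\mu(U_\eps)$.

\emph{Step 1: reduction.} Let $x_0$ be degenerate. By \eqref{eq:Delta}, $\Delta-\theta\Delta'=1+\theta^2/2+O(\theta^3)$. So \eqref{eq:Qdeg} shows that $j_2(x)\to1/6$ when $x\to x_0$ and $h_2/h_1\to0$. We can thus choose a rectangular chart \eqref{eq:normal} and a constant $C_0\ge1$ such that Section~\ref{ss:curves} applies and
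\begin{equation}\label{eq:chart}
\tfrac12(|y|+|\chi|)\le\rho\le2(|y|+|\chi|),\qquad j_2\ge\tfrac18\quad\text{where }|y|>C_0|\chi(s)| .
\end{equation}
The degenerate points of $\Gamma_U$ form a compact set. Cover it by finitely many such charts, with functions $\chi_i$ and a common constant $C_0$. Choose smooth $\varphi_i\ge0$, compactly supported in these charts, whose sum is $1$ near that set. Write $\varphi_i\,d\sigma=\psi_i(y,s)\,dy\,ds$, and define
\[
\mathcal R(\eps)=\sum_i\int_{\{\chi_i\ne0\}}\int\mathcal K\Big(x,\frac\eps\rho\Big)\frac{\psi_i(y,s)}\rho\,dy\,ds .
\]

We claim that $\mu(U_\eps)-\eps^3\mathcal R(\eps)$ always has a power-logarithmic expansion of order $7/2$. The sets $\{\chi_i\neq0\}$ contribute a polynomial to this difference, as in \eqref{eq:split}. The sets $\{\chi_i=0\}$ are covered by Section~\ref{ss:curves}. Finally, the support of $1-\sum_i\varphi_i$ meets $\Gamma_U$ in finitely many non-degenerate points. Near each of them \eqref{eq:K} gives
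\[
\int\Big|\mathcal K\Big(x,\frac\eps\rho\Big)-j_2\Big|\frac{d\sigma}\rho\le C\int\min\Big\{1,\frac\eps\rho\Big\}\frac{d\sigma}\rho=O\Big(\eps\log\frac1\eps\Big).
\]
This proves the claim.

By hypothesis, $\mathcal R$ therefore has a power-logarithmic expansion of some positive order. By \eqref{eq:K} and \eqref{eq:chart}, the inner integral in the definition of $\mathcal R$ is bounded by $C(1+|\log(\eps+|\chi_i(s)|)|)$. Dominated convergence gives $\mathcal R(\eps)=o(\log(1/\eps))$. So the expansion has no unbounded terms, and for some $\eta\in(0,1)$
\begin{equation}\label{eq:Rconst}
\mathcal R(\eps)=\mathcal R_0+O(\eps^\eta).
\end{equation}

\emph{Step 2: comparison of two scales.} Consider the nondecreasing functions
\[
\mathcal N(\eps)=\sum_i\int_{\{0<|\chi_i|\le\eps\}}\psi_i(0,s)\,ds,\qquad
\mathcal M(\eps)=\sum_i\int_{\{\chi_i\ne0\}}\frac{\eps\,\psi_i(0,s)}{\eps+|\chi_i(s)|}\,ds .
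\]
Let $L>4C_0$. We claim that, for small $\eps$ and with $C$ independent of $L$,
\begin{equation}\label{eq:twoscales}
\mathcal R\Big(\frac\eps L\Big)-\mathcal R(\eps)\ge\frac1{16}\log\Big(\frac L{4C_0}\Big)\,\mathcal N\Big(\frac\eps L\Big)-C\mathcal M(\eps)-C\eps\log\frac1\eps .
\end{equation}

By \eqref{eq:K}, the difference $\mathcal K(x,\eps/(L\rho))-\mathcal K(x,\eps/\rho)$ is bounded in absolute value by $C\min\{1,\eps/\rho\}$. Since $|y|\le\rho$, replacing $\psi_i(y,s)$ by $\psi_i(0,s)$ changes the left-hand side of \eqref{eq:twoscales} by $O(\eps\log(1/\eps))$. Now fix $i$ and $s$ with $\chi=\chi_i(s)\ne0$. For $0<t\le\eps$,
\[
\int\min\Big\{\frac t\rho,\frac\rho t\Big\}\frac{dy}\rho\le\int\frac{4t\,dy}{(t+\rho)^2}\le\frac{C\eps}{\eps+|\chi|} .
\]
Using \eqref{eq:K} with $t=\eps/L$ and with $t=\eps$, we get
\[
\int\Big[\mathcal K\Big(x,\frac\eps{L\rho}\Big)-\mathcal K\Big(x,\frac\eps\rho\Big)\Big]\frac{dy}\rho
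=\int_{\{\eps/L<\rho\le\eps\}}\frac{j_2}\rho\,dy+O\Big(\frac\eps{\eps+|\chi|}\Big).
\]
In the last integral, the part with $|y|\le C_0|\chi|$ is bounded, and it vanishes unless $|\chi|\le2\eps$. So it can be absorbed in the error term. On the remaining part $j_2\ge1/8$. If $|\chi|\le\eps/L$, this part contains the set $\{C_0\eps/L<|y|<\eps/4\}$, on which $\rho\le4|y|$. It then contributes at least $\frac1{16}\log(L/4C_0)$. Integration in $s$ proves \eqref{eq:twoscales}.

\emph{Step 3: iteration.} If $|\chi|>\eps/L$, then
\[
\frac{\eps/L^2}{\eps/L^2+|\chi|}\le\frac\eps{L^2|\chi|}\le\frac2L\,\frac\eps{\eps+|\chi|} .
\]
Hence $\mathcal M(\eps/L^2)\le\mathcal N(\eps/L)+\frac2L\mathcal M(\eps)$. We combine this with \eqref{eq:Rconst} and \eqref{eq:twoscales}, and fix $L$ large enough. For all small $\eps$ we obtain
\[
\mathcal M(\eps/L^2)\le\tfrac12\mathcal M(\eps)+C\eps^\eta .
\]
Choose $\eta'\in(0,\eta]$ with $L^{2\eta'}\le3/2$. Along a sequence $\eps_n=\eps_0L^{-2n}$, the numbers $z_n=\eps_n^{-\eta'}\mathcal M(\eps_n)$ satisfy $z_{n+1}\le\frac34z_n+C$, so they are bounded. By monotonicity,
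\begin{equation}\label{eq:power}
\mathcal N(\eps)\le2\mathcal M(\eps)=O(\eps^{\eta'}).
\end{equation}

\emph{Step 4: conclusion.} Suppose that $U$ is not of finite type. Then there are $i$ and $s_0$, with $\psi_i(0,s_0)>0$, such that $\chi_i$ vanishes to infinite order at $s_0$ but does not vanish identically near $s_0$. Pick $s_1$ with $\chi_i(s_1)\neq0$, so close to $s_0$ that $\psi_i(0,\cdot)>0$ on the closed interval between them. Let $s_2$ be the zero of infinite order in this interval that is nearest to $s_1$.

Strictly between $s_2$ and $s_1$ the zeros of $\chi_i$ have finite order. They are isolated, so they have measure zero. Moreover $|\chi_i(s)|\le C_n|s-s_2|^n$ for every $n$. It follows that $\mathcal N(\eps)\ge c_n\eps^{1/n}$ for small $\eps$, with $c_n>0$. This contradicts \eqref{eq:power}.

For $\mathcal T$, carry out the construction of Step 1 on both sides of $S$, and let the sums defining $\mathcal R$, $\mathcal N$ and $\mathcal M$ run over both families of charts. Since \eqref{eq:twoscales} was proved chart by chart, the rest of the proof is unchanged.
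\end{proof}

\section{The first singular coefficients. Proof of Proposition~\ref{prop:coeff}}\label{s:coeff}

Each of these coefficients comes from the term $i=0$ in Lemma~\ref{lem:two}. It depends only on $Y(0,\cdot)$, so we may freeze all smooth factors at the characteristic set.

\begin{proof}[Proof of Proposition~\ref{prop:coeff}]
(a) Let $x_0\in\Gamma_1$, and use a frame as in \eqref{eq:Bdeg}. As $x\to x_0$ from either side of the curve, $h/\rho\to(\pm1,0)$. By \eqref{eq:Qdeg},
\[
\Jac/\rho^2\longrightarrow\Delta-\theta\Delta'=1+\tfrac12\theta^2+O(\theta^3).
\]
On $T_{x_0}S=\distr_{x_0}$, the measure $\sigma$ is $d\mu/d\nu$ times the area of $g$. By \eqref{eq:Bdeg}, $\rho$ grows at the rate $\sqrt{1+T^2}$ in the direction orthogonal to the curve. So on each side, at the curve,
\[
d\sigma=\frac{d\mu}{d\nu}\,\frac{d\rho\,dl}{\sqrt{1+T^2}} .
\]
The term $\frac12\theta^2$ contributes $t^2/(2\rho)$ to the integrand in \eqref{eq:P}. Adding the two sides, the coefficient of $t^2\log(1/t)$ in $P_\varphi$ is $\int_{\Gamma_1}\varphi\,\frac{d\mu}{d\nu}(1+T^2)^{-1/2}dl$. Isolated points produce no such term, and integration in $t$ gives $\ell_3$. If $\Gamma_1=\emptyset$, then $1/\rho$ is integrable by Section~\ref{ss:finite}, and $b_3=a_3/6$ by \eqref{eq:split}.

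(b) and (c) Let $x_0$ have finite order $k$, put $\alpha=1/k$, and let $\varphi=1$ near $x_0$. If $x_0$ is umbilic we replace $P_\varphi$ by $P_\varphi^*$, as Lemma~\ref{lem:umbilic} allows. The function $Y(0,\cdot)$ in \eqref{eq:Pfinite} is unchanged if we replace $b$, $\Theta$, $Q$ and the density of $\sigma$ by their values at $x_0$. After this replacement $h=(y,\pm s^k)$ and $\sigma(\{\rho<r\})=m_{x_0}r^{1+\alpha}$.

We claim that the mean of $\Jac/\rho^2$ on a level set of $\rho$, for the conditional measure of $\sigma$, is then
\[
\overline Q(\theta)=\Delta(\theta)-\frac{\theta\Delta'(\theta)}{1+\alpha}.
\]
For $k=1$ the direction of $h$ is uniformly distributed, and the mean is $\frac12\tr Q(x_0,\theta)$, as claimed. Let $k\ge2$. The term $h_1h_2$ in \eqref{eq:Qdeg} is odd in $y$, so its mean is zero. The image of $\sigma$ under $(h_1,|h_2|)$ has density proportional to $|h_2|^{\alpha-1}$. Hence the mean of $h_1^2/\rho^2$ is
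\[
\int_0^\pi\cos^2\phi\,\sin^{\alpha-1}\phi\,d\phi\Big/\int_0^\pi\sin^{\alpha-1}\phi\,d\phi=\frac1{1+\alpha},
\]
which proves the claim. The frozen integral over $\{\rho<1\}$ is thus
\begin{equation}\label{eq:frozen}
m_{x_0}(1+\alpha)\int_{t/\theta_*}^1\rho^{1+\alpha}\,\overline Q\Big(\frac t\rho\Big)d\rho
=m_{x_0}t^{2+\alpha}\int_t^{\theta_*}\frac{(1+\alpha)\Delta-\theta\Delta'}{\theta^{3+\alpha}}\,d\theta .
\end{equation}

For $k=1$, the coefficient of $\theta^3$ in $2\Delta-\theta\Delta'$ is $T/6$. So $P_\varphi$ contains the term $\frac16m_{x_0}T\,t^3\log(1/t)$, which gives (c).

For $k\ge2$ we integrate by parts. Since $\Delta(\theta_*)=0$,
\[
\fp\int_0^{\theta_*}\theta^{-2-\alpha}\Delta'\,d\theta=(2+\alpha)\fp\int_0^{\theta_*}\theta^{-3-\alpha}\Delta\,d\theta .
\]
Here $\Delta=\cos\theta+T\sin\theta$ is positive on $(0,\theta_*)$ and negative on $(\theta_*,\pi)$. So the last finite part is $\Phi_k(T)$, and the coefficient of $t^{2+\alpha}$ in \eqref{eq:frozen} is $-m_{x_0}\Phi_k(T)$. Integration in $t$ gives (b).
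\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tube}]
Passing to the inner side changes the signs of $f$, $T$ and $a_2$. It preserves $k(x)$, $m_x$, $a_1$ and $a_3$. We first show that for $k\geq2$
\begin{equation}\label{eq:positive}
\Phi_k(T)+\Phi_k(-T)>0\qquad\text{for all }T\in\R .
\end{equation}
For $T$ in a bounded interval, split the integral defining $\Phi_k$ at a small value of $\theta$. The first part is affine in $T$ and the second is convex. So $\Phi_k$ is convex, and the sum in \eqref{eq:positive} is at least $2\Phi_k(0)$. With $\alpha=1/k$, the inequality $\cos\theta\ge1-\theta^2/2$ gives
\[
\Phi_k(0)\ge\fp\int_0^{\pi/2}\frac{1-\theta^2/2}{\theta^{3+\alpha}}\,d\theta
=\Big(\frac2\pi\Big)^{\alpha}\Big(\frac1{2\alpha}-\frac4{\pi^2(2+\alpha)}\Big)>0 .
\]

Suppose that all points of $\Gamma_U$ have finite order. If the largest order is $k\ge2$, then Proposition~\ref{prop:coeff} and \eqref{eq:positive} give the stated expansion with
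\[
C=\frac1{3+1/k}\sum_{k(x)=k}m_x\big(\Phi_k(T(x))+\Phi_k(-T(x))\big)>0 .
\]
If all orders equal $1$, the two coefficients $\ell_4$ cancel and the remainder is $O(\eps^4)$. This proves that the condition on the orders is sufficient.

Conversely, let $\mathcal T$ be a cubic polynomial up to $O(\eps^{3+1/k})$. Then $U$ is of finite type by Proposition~\ref{prop:converse}. There are no characteristic curves, since they would give $\ell_3>0$ on both sides. By the expansion just proved, no order exceeds $k$.
\end{proof}

\section{Analytic hypersurfaces. Proof of Theorem~\ref{thm:analytic}}\label{s:analytic}

We show that the initial covectors of short minimizers from $S$ stay in a compact set. Subanalyticity then follows by the argument used for the distance from a point, as in \cite{AG}.

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Fix $x_0\in S$, a local orthonormal frame $X_1,\dots,X_m$ and a local defining function $f$. Let $q\notin\Omega$ be close to $x_0$. Let $u$ be the control of a constant speed minimizer from $q$ to a nearest point $x\in S$. By Lemma~\ref{lem:reflection}, $\nabla F_q(u)=-\xi u$ with $\xi\ge\sup_v\Psi(q,u,v)$. We claim that $|\xi|$ is bounded below by a positive constant for $q$ near $x_0$.

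If $x_0$ is not characteristic, then $\nabla F_{x_0}(0)\ne0$, and the claim is clear. If $x_0$ is characteristic, the step two condition implies that the matrix $B=(X_jX_if(x_0))_{ij}$ is not symmetric. Choose a unit control $v$ whose primitive $\bar v$ runs around a circle in a coordinate plane where $B_{ij}\ne B_{ji}$. For one of the two orientations, $\int_0^1\langle B\bar v,v\rangle\,dt<0$. By \eqref{eq:Hess}, which holds in any dimension, $\Psi(x_0,0,v)>0$. The claim follows by continuity.

By \eqref{eq:grad}, the reversed minimizer is the normal geodesic with initial covector $\lambda=d_xf/\xi$. Since $S$ is compact, there are $\eps_0>0$ and a compact subset $\mathcal C$ of the annihilator of $TS$ with the following property: every $q\in S_{\eps_0}$ equals $\pi\circ e^{\vec H}(\lambda)$ for some $\lambda\in\mathcal C$ with $2H(\lambda)=\delta(q)^2$. Enlarging $\mathcal C$ inside the annihilator, we may assume that it is subanalytic. For $\eps<\eps_0$ we then have
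\[
S_\eps=\big\{\pi\circ e^{\vec H}(\lambda):\lambda\in\mathcal C,\ 2H(\lambda)<\eps^2\big\}\setminus\Omega .
\]
Hence $\{(\eps,q):0<\eps<\eps_0,\ q\in S_\eps\}$ is a relatively compact subanalytic set. Divide it into finitely many subanalytic pieces, each relatively compact in an analytic chart. Theorem~\ref{thm:LR}, applied to the density of $\mu$ on each piece, gives the formula. The last assertion follows from the uniqueness of asymptotic expansions.
\end{proof}

\section{Surfaces in the Heisenberg group}\label{s:examples}

Consider $\R^3$ with the Lebesgue measure and the orthonormal frame
\[
X_1=\partial_x+\frac y2\,\partial_z,\qquad X_2=\partial_y-\frac x2\,\partial_z,
\]
for which $X_0=\partial_z$. Given a smooth function $\chi$ with $\chi(0)=\chi'(0)=0$, let $\Omega=\{f\le0\}$, where
\[
f=z+\frac{xy}2+y\chi(x).
\]
Then $h=\big(y(1+\chi'(x)),\chi(x)\big)$ and $d\sigma=dx\,dy$. The origin is a degenerate characteristic point with $T=0$, so $\Theta(0)=\pi/2$. In both examples below the origin is isolated in $\Gamma$, and $U$ is a small neighborhood of it.

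\subsection{A point of order $k$}
Let $\chi(x)=x^k$ with $k\ge2$. Then $m_0=4\int_0^1\sqrt{1-x^{2k}}\,dx$, and Proposition~\ref{prop:coeff} gives
\[
\mu(U_\eps)=a_1\eps+a_2\frac{\eps^2}2+a_3\frac{\eps^3}6-\frac{m_0\Phi_k(0)}{3+1/k}\,\eps^{3+1/k}+o(\eps^{3+1/k}).
\]
Since $\Phi_k(0)>0$, every exponent $3+1/k$ in \eqref{eq:main} occurs for a polynomial graph.

\subsection{A point of infinite order}
Let $\chi(x)=\exp(-(\log|x|)^2)$ for $x\neq0$, and $\chi(0)=0$. This function is smooth and vanishes to infinite order at $0$. Since $\log\chi$ is integrable near $0$, so is $1/\rho$, and \eqref{eq:BB} holds with the coefficients \eqref{eq:ak}. However, $U$ is not of finite type. By Theorem~\ref{thm:main}, no finite number of additional power or logarithmic terms reduces the remainder to $O(\eps^{3+\eta})$, for any $\eta>0$.

\appendix
\section{Proof of Lemma~\ref{lem:two}}\label{a:two}

Fix a large integer $d$ and put $i_0=kd-n-1$. Taylor's formula, first in $r$ and then in $\tau$, gives
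\[
Y(r,\tau)=\sum_{i<i_0}r^iY_i(\tau)+r^{i_0}\sum_{j<d}\widehat Y_j(r)\,\tau^j+O(r^{i_0}\tau^d),
\]
with $\widehat Y_j$ smooth. We multiply by $r^n$, set $\tau=t/r^k$, and integrate over $(t^{1/k},1)$.

The remainder contributes $O(t^d\log(1/t))$. The $j$-th term of the second sum contributes
\[
t^j\int_{t^{1/k}}^1r^{k(d-j)-1}\widehat Y_j(r)\,dr=t^j\int_0^1r^{k(d-j)-1}\widehat Y_j(r)\,dr+O(t^d).
\]
In the $i$-th term of the first sum we have $\beta_i<d$. Taking $\tau$ as the variable, this term becomes
\[
\frac{t^{\beta_i}}k\int_t^1\tau^{-\beta_i-1}Y_i(\tau)\,d\tau .
\]
By Taylor's formula for $Y_i$, it equals
\[
\frac1k\bigg(C_i\,t^{\beta_i}+Y_{i\beta_i}\,t^{\beta_i}\log\frac1t-\sum_{j<d,\ j\ne\beta_i}\frac{Y_{ij}}{j-\beta_i}\,t^j\bigg)+O(t^d)
\]
for some constant $C_i$. The logarithmic term is present only if $\beta_i\in\N$. If $\beta_i\notin\N$, then $C_i$ is by definition the finite part in the statement. Since $d$ is arbitrary, the lemma follows. \qed

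\end{document}
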